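\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CT}{\operatorname{CT}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\I}{\mathcal I}
\newcommand{\cR}{\mathcal R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fg}{\mathfrak g}
\newcommand{\sltwo}{\mathfrak{sl}_2}

\numberwithin{equation}{section}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\title{Mathieu's conjecture fails for every nonconstant multiplier\\
on every non-toral compact homogeneous space}
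\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mathieu conjectured that, for representative functions on a compact connected Lie group, $\int f^n=0$ for all $n\ge1$ implies $\int gf^n=0$ for large $n$. Long disproved this for $SU(2)$, and then for every nonabelian compact connected Lie group, using particular multipliers $g$. We prove a dichotomy for every homogeneous space of every compact group. If the commutator subgroup of the identity component acts trivially, the conjecture holds. Otherwise, for \emph{every} nonconstant $g$ there is an $f$ with $\int f^n=0$ and $\int gf^n\ne0$ for all $n\geq1$. This is new even for $SU(2)$. We prove the same statement for the functional of the $xz$-conjecture with any polynomial weight, and we determine exactly which multipliers fail for the Reynolds operator of any affine variety with an action of a connected reductive group. Finally, we show that the image of the derivation $a\partial_b+c\partial_d$ of $\C[a,b,c,d]$ is not a Mathieu subspace. This disproves Zhao's LFED and LNED conjectures.
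\end{abstract}

\section{Introduction}

Let $A$ be a commutative unital $\C$-algebra and let $I$ be a linear map from $A$ to a vector space. Call a multiplier $g\in A$ \emph{good} for $I$ if, for every $f\in A$,
\[
 I(f^n)=0\ \text{ for all }n\ge1
 \quad\Longrightarrow\quad
 I(gf^n)=0\ \text{ for all large }n .
\]
By definition, $\ker I$ is a \emph{Mathieu subspace} if every $g$ is good. Constants are always good. Call $g$ a \emph{witness} if the implication fails at every exponent, that is, if some $f\in A$ satisfies
\begin{equation}\label{eq:witness}
 I(f^n)=0\quad\text{and}\quad I(gf^n)\neq0\qquad\text{for all }n\ge1 .
\end{equation}
To show that $g$ is a witness it is enough to obtain \eqref{eq:witness} for all large $n$, because $f$ can then be replaced by a power of itself.

For a compact Hausdorff group $K$ and a closed subgroup $L$, let $\cR(M)$ be the algebra of representative functions on $M=K/L$. These are the continuous functions whose $K$-translates span a finite-dimensional space. We write $\int_M$ for integration against the invariant probability measure. Mathieu \cite{Ma} conjectured that $\ker\int_K$ is a Mathieu subspace of $\cR(K)$ for every compact connected Lie group $K$.

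\subsection*{Previously known results}

Duistermaat and van der Kallen \cite{DvK} proved the conjecture for tori, in the following form. Here $\CT$ denotes the constant term.

\begin{quote}
\textbf{Theorem (DvK).} \emph{If $f\in\C[z_1^{\pm1},\dots,z_d^{\pm1}]$ and $\CT(f^n)=0$ for all $n\ge1$, then $0$ is not in the convex hull of the exponents of $f$. Consequently, for every Laurent polynomial $g$ we have $\CT(gf^n)=0$ for all $n\ge n_0$, where $n_0$ depends only on the exponent sets of $f$ and $g$.}
\end{quote}

Long \cite{L1} found a witness on $SU(2)$. He also found one for the functional
\[
 \I(h)=\int_{[0,1]^l}\CT_z h\;dx,\qquad
 h\in B_{k,l}=\C[x_1,\dots,x_l,z_1^{\pm1},\dots,z_k^{\pm1}],\quad k,l\ge1,
\]
and so disproved the $xz$-conjecture of M\"uger and Tuset \cite{MT}.

The strongest result we know of is in Long's later paper \cite{L2}: a compact connected Lie group satisfies Mathieu's conjecture if and only if it is a torus. The multipliers used there are the powers of one specially constructed function. That paper also treats $\I$ with the weight $x_1$. Its basic example lives on $S^2$, and is carried to other groups by $SU(2)$-equivariant maps to $\C^2$. In addition, van Rijn's three-variable counterexample to the Generalized Vanishing Conjecture \cite{vR} is even and homogeneous, and restricts to a counterexample on $\R P^2$.

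These results leave three things undecided.
\begin{itemize}
\item They do not say which multipliers are good, even on $SU(2)$.
\item They do not cover general homogeneous spaces. For instance, the Poincar\'e homology sphere has no nonzero $SU(2)$-equivariant map to a nontrivial irreducible representation of dimension less than $13$.
\item They do not cover disconnected groups with abelian identity component.
\end{itemize}

\subsection*{New results}

Our main theorem settles all three questions.

\begin{mainthm}\label{thm:A}
Let $K$ be a compact Hausdorff group, $L$ a closed subgroup, and $M=K/L$. Let $K'$ be the commutator subgroup of the identity component $K^\circ$.
\begin{enumerate}
\item[(i)] If $K'$ acts trivially on $M$, then every $g\in\cR(M)$ is good for $\int_M$.
\item[(ii)] If $K'$ acts nontrivially on $M$, then for every nonconstant $g\in\cR(M)$ there is an $f\in\cR(M)$ such that
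\[
 \int_M f^n=0\quad\text{and}\quad\int_M gf^n\ne0\qquad\text{for all }n\ge1 .
\]
\end{enumerate}
\end{mainthm}

In particular, a compact group satisfies Mathieu's conjecture if and only if its identity component is abelian. On $SU(2)$, as on every other nonabelian compact connected group, the only good multipliers are the constants.

The counterexample to the $xz$-conjecture can be strengthened in the same way, with an arbitrary polynomial weight.

\begin{mainthm}\label{thm:B}
Let $k,l\ge1$ and $0\ne\delta\in\C[x_1,\dots,x_l]$. For every nonconstant $g\in B_{k,l}$ there is an $f\in B_{k,l}$ such that $\I(\delta f^n)=0$ and $\I(\delta gf^n)\ne0$ for all $n\ge1$.
\end{mainthm}

Next we drop transitivity. Varieties are complex and reduced, but need not be irreducible.

\begin{mainthm}\label{thm:C}
Let a connected reductive group $G$, with commutator subgroup $G'$, act on an affine variety $X$. Let $R:\cO(X)\to\cO(X)^G$ be the Reynolds operator, and let $g\in\cO(X)$. If $g$ is constant on every closed orbit on which $G'$ acts nontrivially, then $g$ is good for $R$. Otherwise $g$ is a witness.

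In particular, $\ker R$ is a Mathieu subspace if and only if $G'$ acts trivially on every closed orbit.
\end{mainthm}

In Theorem~\ref{thm:C}, $\ker R$ is the span $\fg\cdot\cO(X)$ of the images of the derivations in the Lie algebra $\fg$. This subspace makes sense for nonreductive groups too. For the additive group it is the image of a locally nilpotent derivation.

Zhao's LFED conjecture \cite{Z} asserts that, in characteristic zero, the image of every locally finite derivation or $\mathcal E$-derivation is a Mathieu subspace. (An $\mathcal E$-derivation is a map $\mathrm{id}-\phi$ with $\phi$ an algebra endomorphism.) His LNED conjecture asserts that locally nilpotent derivations and $\mathcal E$-derivations map every ideal onto a Mathieu subspace. The LFED conjecture is known for polynomial rings in two variables \cite{EWZ,JDT}, and for linear derivations and linear $\mathcal E$-derivations in three variables \cite{TDJ}. We know of no earlier counterexample to either conjecture.

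\begin{mainthm}\label{thm:D}
\begin{enumerate}
\item[(i)] Let $\Delta=a\partial_b+c\partial_d$ act on $\C[a,b,c,d]$, and let
\[
 f=(1+ab)^2(cd+a^2d^2).
\]
Then $f^n\in\im\Delta$ and $ab\,f^n\notin\im\Delta$ for all $n\ge1$. The LFED and LNED conjectures are false, both for derivations and for $\mathcal E$-derivations.
\item[(ii)] Let $G$ be a connected complex linear algebraic group. Then $\fg\cdot\cO(X)$ is a Mathieu subspace for every affine $G$-variety $X$ if and only if $G$ is a torus.
\end{enumerate}
\end{mainthm}

By the results just cited, four is the least number of variables in which a linear derivation can be a counterexample.

\subsection*{Method}

Long's proof in \cite[Section~3]{L2} rests on the substitution $s=(1+u)t$ in a one-dimensional integral, and on the absence of $u^n$ from $(1+u)^{n-1}$. We borrow this idea. The new point is that the substitution has a coordinate-free form, valid for any locally nilpotent derivation, and that it can be inverted on an arbitrary multiplier (Section~\ref{sec:identity}). No integration formula is then needed, and $f$ can be built from the top weight component of a prescribed $g$. The positive statements follow from Theorem~(DvK), combined in the disconnected case with reduction modulo a prime.

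\section{An identity for locally nilpotent derivations}\label{sec:identity}

Let $E$ be a locally nilpotent derivation of a commutative unital $\C$-algebra $A$. Let $v\in A$ satisfy $E^2v=0$, and put $u=Ev$. Define
\[
 S(h)=S_v(h)=\sum_{j\ge0}\frac{v^j\,E^jh}{j!}\qquad(h\in A).
\]
The sum is finite. The map $S$ is an algebra endomorphism, because it is the composite of $\exp(tE):A\to A[t]$ with evaluation at $t=v$. It fixes $\ker E$ pointwise, so $S(u)=u$. Also $S(v)=(1+u)v$.

\begin{lemma}\label{lem:S}
For every $h\in A$,
\begin{align}
 (1+u)\,S(h)&\equiv h\pmod{E(A)},\label{eq:change}\\
 h&=\sum_{j\ge0}\frac{(-v)^j}{j!}\,S(E^jh).\label{eq:invert}
\end{align}
\end{lemma}

\begin{proof}
By the Leibniz rule,
\[
 E\Bigl(\sum_{j\ge0}\frac{v^{j+1}E^jh}{(j+1)!}\Bigr)
 =u\sum_{j\ge0}\frac{v^jE^jh}{j!}+\sum_{j\ge0}\frac{v^{j+1}E^{j+1}h}{(j+1)!}
 =uS(h)+S(h)-h .
\]
This proves \eqref{eq:change}. The right side of \eqref{eq:invert} equals
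\[
 \sum_{i,j\ge0}\frac{(-v)^jv^i}{j!\,i!}E^{i+j}h=\sum_{m\ge0}\frac{(v-v)^m}{m!}E^mh=h.\qedhere
\]
\end{proof}

Suppose now that $A=\bigoplus_{m\in\R}A_m$ is a graded algebra and that $E(A_m)\subseteq A_{m+e}$ for a fixed $e\in\R$. We allow $e\le0$. Put
\[
 \cN=E(A)+\sum_{m\ne0}A_m .
\]

\begin{proposition}\label{prop:key}
Let $\kappa>0$. Let $v\in A_{\kappa-e}$ satisfy $E^2v=0$, so that $u=Ev\in A_\kappa$, and let $y\in A_{-\kappa}$. Put
\begin{equation}\label{eq:f}
 f=(1+u)\,S_v(y).
\end{equation}
\begin{enumerate}
\item[(a)] $f^n\in\cN$ for all $n\ge1$.
\item[(b)] Let $g=g_\kappa+(\text{terms of degree}<\kappa)$, where $g_\kappa\in A_\kappa$ and $Eg_\kappa=0$. If $E^{J+1}g=0$, then
\[
 gf^n\equiv g_\kappa\,u^{n-1}y^n\pmod{\cN}\qquad\text{for all }n>J .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Part (a) is the case $g=1$, $g_\kappa=0$, $J=0$ of part (b).

To prove (b), let $n>J$ and put
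\[
 h=\sum_{j=0}^{J}\frac1{j!}\,(1+u)^{n-1-j}(-v)^j\,(E^jg)\,y^n\in A .
\]
Using $S(u)=u$, $S(v)=(1+u)v$ and then \eqref{eq:invert}, we get
\[
 (1+u)S(h)=(1+u)^nS(y)^n\sum_{j=0}^J\frac{(-v)^j}{j!}S(E^jg)=f^ng .
\]
Hence $gf^n\equiv h\pmod{E(A)}$ by \eqref{eq:change}.

The component of $g$ of degree $m$ contributes to the $j$th summand of $h$ only terms of degree at most
\[
 (n-1-j)\kappa+j(\kappa-e)+(m+je)-n\kappa=m-\kappa .
\]
For $m<\kappa$ these terms lie in $\cN$. Since $Eg_\kappa=0$, the component $g_\kappa$ contributes exactly $(1+u)^{n-1}g_\kappa y^n$. The part of degree $0$ of this element is $g_\kappa u^{n-1}y^n$.
\end{proof}

\section{Connected Lie groups}\label{sec:connected}

In this section $K$ is a compact connected Lie group with Lie algebra $\fk$. By a \emph{triple} $(E,H_0,F)$ we mean the image of the standard basis of $\sltwo(\C)$ under the complexified differential of a homomorphism $SU(2)\to K'$. Thus $H_0\in i\fk$ and
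\[
 [H_0,E]=2E,\qquad[H_0,F]=-2F,\qquad[E,F]=H_0 .
\]

Let $K$ act by automorphisms on a commutative algebra $A$ that is a union of finite-dimensional continuous representations. Then $\fk_\C$ acts on $A$ by derivations. The element $E$ of a triple acts locally nilpotently. Each $H\in i\fk$ acts diagonalizably with real eigenvalues, and so grades $A$.

A \emph{datum} in $A$ consists of the element $E$ of a triple, an element $H\in i\fk$, and elements $v,y\in A$ such that, for some real $e$ and some $\kappa>0$,
\begin{equation}\label{eq:datum}
 [H,E]=eE,\qquad Hv=(\kappa-e)v,\qquad E^2v=0,\qquad Hy=-\kappa y .
\end{equation}
Proposition~\ref{prop:key} applies to a datum, with the grading given by $H$. We call \eqref{eq:f} the function of the datum. Since $\cN=E(A)+H(A)$, every $K$-invariant linear map on $A$ vanishes on $\cN$.

Now let $M=K/L$ and $A=\cR(M)$. The elements of $A$ are real-analytic functions on a connected manifold, so $A$ is a domain. For $H\in i\fk$, complex conjugation takes functions of $H$-weight $m$ to functions of $H$-weight $-m$.

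\begin{lemma}\label{lem:top}
Suppose that $w\in A$ is not fixed by $K'$. Then there is a triple $(E,H_0,F)$ for which the nonzero component $u$ of $w$ of highest $H_0$-weight has weight $d>0$ and satisfies $Eu=0$.
\end{lemma}

\begin{proof}
The group $K'$ is generated by the images of the root homomorphisms $SU(2)\to K'$. So one of these copies of $SU(2)$ does not fix $w$. Let $W$ be the span of the translates of $w$ under this $SU(2)$, and let $d$ be the largest weight of $W$. Then $d>0$.

Some translate of $w$ has a nonzero component of weight $d$, because the translates span $W$. After conjugating the triple by an element of this $SU(2)$, the function $w$ itself has a nonzero component $u\in W$ of weight $d$. Since $d+2$ is not a weight of $W$, we have $Eu=0$.
\end{proof}

Whenever $Eu=0$ and $H_0u=du$ with $d>0$, the element
\begin{equation}\label{eq:v}
 v=\tfrac1d\,Fu\qquad\text{satisfies}\qquad Ev=u,\quad E^2v=0,\quad H_0v=(d-2)v .
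\end{equation}

\begin{proposition}\label{prop:connected}
Suppose that $K'$ acts nontrivially on $M$, and let $g\in\cR(M)$ be nonconstant. Then there is a datum in $\cR(M)$ whose function $f$ satisfies $\int_Mf^n=0$ for all $n\ge1$ and $\int_Mgf^n>0$ for all large $n$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:key}(a), $\int_Mf^n=0$ holds for every datum. It remains to choose the datum.

\emph{Case 1: $g$ is not fixed by $K'$.} Apply Lemma~\ref{lem:top} to $w=g$. Take $H=H_0$, $e=2$, $\kappa=d$, $y=\bar u$, and $v$ as in \eqref{eq:v}. Proposition~\ref{prop:key}(b) applies with $g_\kappa=u$. For large $n$ it gives
\[
 \int_Mgf^n=\int_Mu^n\bar u^n=\int_M|u|^{2n}>0 .
\]

\emph{Case 2: $g$ is fixed by $K'$.} Write $\fk=[\fk,\fk]\oplus\mathfrak z$, where $\mathfrak z$ is the centre. Since $g$ is not fixed by $K$, some $H_1\in i\mathfrak z$ has $H_1g\ne0$. After changing the sign of $H_1$ if necessary, the nonzero component $g_\kappa$ of $g$ of highest $H_1$-weight has weight $\kappa>0$. All $H_1$-components of $g$ are fixed by $K'$, because $H_1$ is central.

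The algebra $\cR(M)$ separates the points of $M$, so some element of it is not fixed by $K'$. Lemma~\ref{lem:top} therefore gives a triple and a function $u\ne0$ with $Eu=0$ and $H_0u=du$, where $d>0$. Since $H_1$ commutes with the triple, we may replace $u$ by one of its nonzero $H_1$-components. So we may assume that $H_1u=mu$. Define $v$ by \eqref{eq:v}, and put
\[
 t=\frac{\kappa-m}{d},\qquad H=H_1+tH_0,\qquad e=2t,\qquad y=\bar u+\overline{g_\kappa}.
\]
Then $Hu=\kappa u$, $Hv=(\kappa-e)v$ and $Hg_\kappa=\kappa g_\kappa$, so \eqref{eq:datum} holds.

The $H$-components of $g$ are its $H_1$-components, and $Eg=Eg_\kappa=0$. Proposition~\ref{prop:key}(b) gives
\[
 \int_Mgf^n=\sum_{j=0}^n\binom nj\int_M g_\kappa\,\overline{g_\kappa}^{\,j}\,u^{n-1}\bar u^{\,n-j}.
\]
The $j$th integrand has $H_0$-weight $(j-1)d$, so only $j=1$ contributes. Since $A$ is a domain,
\[
 \int_Mgf^n=n\int_M|g_\kappa|^2|u|^{2n-2}>0.\qedhere
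\]
\end{proof}

\begin{example}\label{ex:binary}
Write elements of $SU(2)$ as $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$, so that $d=\bar a$ and $c=-\bar b$. Left translation gives the triple
\begin{equation}\label{eq:left}
 E=a\partial_c+b\partial_d,\qquad
 H_0=a\partial_a+b\partial_b-c\partial_c-d\partial_d,\qquad
 F=c\partial_a+d\partial_b .
\end{equation}
Let $h\ne0$ be a binary form of degree $m\ge1$ that is invariant under a closed subgroup $\Gamma\subset SU(2)$ acting on row vectors. Let $\bar h$ be the form with conjugate coefficients. Put
\[
 v=\tfrac1m(c\,\partial_a+d\,\partial_b)h(a,b),\qquad
 f=\bigl(1+h(a,b)\bigr)\,\bar h(d+vb,\,-c-va).
\]
This is \eqref{eq:f} for $u=h(a,b)$ and $y=\bar u$. Hence, on $SU(2)/\Gamma$,
\[
 \int f^n=0,\qquad\int h(a,b)f^n=\int|h(a,b)|^{2n}>0\qquad(n\ge1).
\]
The form $h=a$ gives $f=(1+a)(d+bc)$, which is the example of \cite{L1} up to sign and translation. Klein's icosahedral form $h=ab(a^{10}+11a^5b^5-b^{10})$ gives a counterexample on the Poincar\'e homology sphere.
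\end{example}

\begin{remark}
Lemma~\ref{lem:top} and Case~1 do not use transitivity. They apply verbatim to $SO(m)$, $m\ge3$, acting on polynomials on $\R^m$ with the standard Gaussian measure. So every non-radial polynomial is a witness for Gaussian expectation in dimension $m\geq3$. That the Gaussian Moments Conjecture fails in these dimensions is due to Long \cite{L3}.
\end{remark}

\section{Proof of Theorem~\ref{thm:A}}

For a disconnected space, the question is whether moments on different components can cancel. The next two lemmas show that they cannot cancel on tori, and that they can in all other cases.

The first lemma uses a Lucas-type congruence for constant terms. See \cite{MV} for such congruences, and \cite{W} for another use of reduction modulo a prime in a moment problem.

\begin{lemma}\label{lem:sum}
Let $f_1,\dots,f_r\in\C[z_1^{\pm1},\dots,z_d^{\pm1}]$ satisfy $\sum_i\CT(f_i^n)=0$ for all $n\ge1$. Then $\CT(f_i^m)=0$ for all $i$ and all $m\ge1$.
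\end{lemma}

\begin{proof}
Replacing each $f_i$ by $f_i^m$, we may assume that $m=1$. Put $\alpha_i=\CT(f_i)$, and suppose that $\alpha_1\ne0$. Choose an integer $D\ge r$ such that all exponents of all the $f_i$ lie in $[-D,D]^d$.

Consider the subring of $\C$ generated by $1/\alpha_1$, $1/D!$ and the coefficients of the $f_i$. It is a finitely generated ring, so its quotient by a maximal ideal is a finite field $\mathbb F_q$. The characteristic of $\mathbb F_q$ exceeds $D$, and $\alpha_1\ne0$ in $\mathbb F_q$. From now on we work over $\mathbb F_q$.

For any Laurent polynomial $h$ we have $h(z)^q=h(z_1^q,\dots,z_d^q)$. No nonzero exponent of $f_i$ lies in $q\Z^d$. Therefore $\CT(f_ih^q)=\alpha_i\CT(h)$, and by induction
\[
 \CT\bigl(f_i^{\,1+q+\dots+q^{j-1}}\bigr)=\alpha_i^{\,j}\qquad(j\ge1).
\]
Take $j=q-1$ and sum over $i$. The hypothesis gives $\sum_i\alpha_i^{q-1}=0$ in $\mathbb F_q$. But this sum is the number of indices $i$ with $\alpha_i\neq0$ in $\mathbb F_q$. That number lies between $1$ and $r\le D$, so it is nonzero in $\mathbb F_q$. This is a contradiction.
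\end{proof}

\begin{lemma}\label{lem:pm}
Let $M$ be a homogeneous space of a compact connected Lie group $K$, and suppose that $K'$ acts nontrivially. Then there are $f_+,f_-\in\cR(M)$ with
\[
 \int_Mf_+^n=-\int_Mf_-^n>0\qquad\text{for all }n\ge1.
\]
\end{lemma}

\begin{proof}
Take a triple and a function $u\ne0$ from Lemma~\ref{lem:top}, and define $v$ by \eqref{eq:v}. Grade $A=\cR(M)$ by $H_0$, and put $c_n=\int_M|u|^{2n}>0$.

Let $\sigma(t)=1+t\,\theta(t)$ with $\theta\in\C[t]$. The element $v'=\theta(u)v$ satisfies $E^2v'=0$ and $1+Ev'=\sigma(u)$. Put $S=S_{v'}$ and $f_\sigma=(1+2u)S(\bar u)$.

Fix $n$. Let $\tau(t)$ be the Taylor polynomial of order $n$ of $(1+2t)^n/\sigma(t)$ at $0$. Then $(1+2t)^n=\sigma(t)\tau(t)+t^{n+1}\eta(t)$ for a polynomial $\eta$, and hence
\[
 f_\sigma^n=\sigma(u)\,S\bigl(\tau(u)\bar u^n\bigr)+u^{n+1}\eta(u)\,S(\bar u^n).
\]
The operator $v^jE^j$ raises degrees by $jd\geq0$, and multiplication by $\theta(u)^j$ does not lower them. So $S$ does not lower degrees, and the second summand has only terms of positive degree. By \eqref{eq:change}, the first summand is congruent to $\tau(u)\bar u^n$ modulo $E(A)$. Writing $[t^n]$ for the coefficient of $t^n$, we conclude that
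\[
 \int_Mf_\sigma^n=c_n\,[t^n]\frac{(1+2t)^n}{\sigma(t)} .
\]
For $\sigma=1+t$ and $\sigma=(1+t)(1+2t)$, this coefficient is respectively
\[
 \sum_{j=0}^n\binom nj2^j(-1)^{n-j}=1
 \qquad\text{and}\qquad
 \sum_{j=0}^{n-1}\binom{n-1}j2^j(-1)^{n-j}=-1 .
\]
These two choices give $f_+$ and $f_-$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
\emph{Reduction to Lie groups.} Given finitely many elements of $\cR(M)$, let $N$ be the kernel of the representation of $K$ on the span of their translates. Then $K/N$ is a compact Lie group. The given functions descend to its homogeneous space $K/NL$. Pullback from $K/NL$ to $M$ preserves representative functions and their integrals.

The group $K/NK^\circ$ is both profinite and a Lie group, so it is finite. Hence $K^\circ$ maps onto $(K/N)^\circ$, and $K'$ maps onto $(K/N)'$.

For (i), apply this construction to the given pair $f,g$. For (ii), apply it to $g$ and to an element of $\cR(M)$ not fixed by $K'$; such an element exists by the Peter--Weyl theorem. In both cases the hypothesis passes to $K/NL$. So we may assume that $K$ is a Lie group.

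Then $M$ has finitely many components $M_1,\dots,M_r$. Each is a homogeneous space of $K^\circ$, and $K$ permutes them transitively. A function is $K$-finite if and only if it is $K^\circ$-finite. Therefore
\[
 \cR(M)=\prod_{i=1}^r\cR(M_i),\qquad\int_M=\frac1r\sum_{i=1}^r\int_{M_i}.
\]

\emph{Proof of (i).} The stabilizers in $K^\circ$ contain $K'$. So each $M_i$ is a connected abelian quotient group of $K^\circ$, that is, a torus. Thus $\cR(M_i)$ is a Laurent polynomial ring and $\int_{M_i}=\CT$.

Suppose that $\int_Mf^n=0$ for all $n\ge1$. Lemma~\ref{lem:sum} gives $\int_{M_i}f^n=0$ for all $i$ and all $n\ge1$. By Theorem~(DvK), $\int_{M_i}gf^n=0$ for all $i$ and all large $n$.

\emph{Proof of (ii).} The subgroup $K'$ is normal in $K$, so it acts nontrivially on every $M_i$.

If $g$ is nonconstant on some $M_i$, take the function $f$ on $M_i$ given by Proposition~\ref{prop:connected} and extend it by zero. A sufficiently high power of $f$ has the required properties.

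Otherwise $g$ takes distinct constant values $\gamma_1,\gamma_2$ on two components, say $M_1$ and $M_2$. Take $f_\pm\in\cR(M_1)$ from Lemma~\ref{lem:pm}. Let $f$ equal $f_+$ on $M_1$, a translate of $f_-$ by an element of $K$ on $M_2$, and $0$ elsewhere. Then, for all $n\ge1$,
\[
 \int_Mf^n=0,\qquad\int_Mgf^n=\frac{\gamma_1-\gamma_2}{r}\int_{M_1}f_+^n\ne0.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:B}}

The functional $\I$ does not vanish on the image of $\partial/\partial x_1$, so boundary terms appear. We make them harmless by using a polynomial that vanishes to high order at $0$ and $1$.

\medskip\noindent\emph{Step 1: a grading and a shift.}
Choose an injective homomorphism $\omega:\Z^k\to\R$, and grade $B_{k,l}$ by $\deg(x^\alpha z^m)=\omega(m)$. Each homogeneous element is a polynomial in $x_1,\dots,x_l$ times a single monomial in $z$. The map $\CT_z$ is the projection onto degree $0$. The \emph{top part} of a nonzero element is its nonzero component of highest degree.

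If $g$ involves some $x_i$, renumber the variables so that it involves $x_1$. Otherwise, replacing $\omega$ by $-\omega$ if necessary, arrange that $g$ has a term of positive degree. Write $x=x_1$ and $x'=(x_2,\dots,x_l)$.

For a monomial $p=z^m$ of positive degree, put $\tilde h(x,x',z)=h(x+p,x',z)$. Suppose that $h=\sum_{i\le d}h_i(x',z)x^i$ with $h_d\ne0$. If $\deg p$ is large enough, then the top part of $\tilde h$ is $p^d$ times the top part of $h_d$.

We can therefore fix $p$ such that the top parts of $\tilde\delta$ and $\tilde g$ do not involve $x$, the first has degree $\ge0$, and the second has degree $>0$. Top parts multiply, so we obtain the following two facts.
\begin{itemize}
\item The top part of $\tilde\delta\tilde g$ is $c(x')\,u$, where $0\ne c\in\C[x']$ and $u$ is a monomial in $z$ of some degree $\kappa>0$.
\item All terms of $\tilde\delta$ have degree less than $\kappa$.
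\end{itemize}

\noindent\emph{Step 2: the function $f$.}
Put $\varepsilon=\min(\deg p,\kappa)>0$. Choose an integer $N$ with $N\varepsilon>\kappa$, and let $r(t)=t^N(1-t)^N$. Choose $\xi\in[0,1]^{l-1}$ with $c(\xi)\ne0$, and let $\rho(x')=l-|x'-\xi|^2$. The polynomial $\rho$ is positive on $[0,1]^{l-1}$ and has its unique maximum at $\xi$. (If $l=1$, then $\rho=1$ and $c$ is a nonzero constant.) Define
\[
 s=(1+u)(x-p),\qquad f=(1+u)\,u^{-1}\rho(x')\,r(s).
\]

\noindent\emph{Step 3: the moments.}
Let $h$ be $\delta$ or $\delta g$. Write $\tilde h=\sum_{i=0}^db_i(x',z)x^i$, so that $h=\sum_ib_i\,(x-p)^i$. Let $n>d$, and let $P_i$ be the polynomial with $P_i'(t)=t^ir(t)^n$ and $P_i(0)=0$. Since $\partial s/\partial x=1+u$,
\[
 hf^n=\rho^nu^{-n}\sum_{i=0}^db_i\,(1+u)^{n-1-i}\,\frac{\partial}{\partial x}P_i(s).
\]
Put $s_0=-(1+u)p$ and $s_1=(1+u)(1-p)$. Then
\begin{equation}\label{eq:xz}
 \int_0^1hf^n\,dx=\rho^nu^{-n}\sum_{i=0}^db_i\,(1+u)^{n-1-i}\bigl[P_i(s_1)-P_i(s_0)\bigr].
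\end{equation}

All terms of $s_0$ and of $s_1-1$ have degree at least $\varepsilon$. Moreover $t^{Nn}$ divides $P_i(t)$, and $(t-1)^{Nn}$ divides $P_i(t)-P_i(1)$. So replacing each bracket in \eqref{eq:xz} by the number $P_i(1)$ changes the right side only by terms of degree at least $n(N\varepsilon-\kappa)-C$, where $C$ does not depend on $n$. For large $n$ this bound is positive, and therefore
\[
 \CT_z\int_0^1hf^n\,dx=\rho^n\sum_{i=0}^dP_i(1)\,\CT_z\bigl(b_i\,u^{-n}(1+u)^{n-1-i}\bigr).
\]
The top part of $u^{-n}(1+u)^{n-1-i}$ is $u^{-1-i}$, which has degree $-(1+i)\kappa$.

If $h=\delta$, all terms of all $b_i$ have degree less than $\kappa$, so every summand vanishes. If $h=\delta g$, the only part of degree at least $\kappa$ in any $b_i$ is the part $c\,u$ of $b_0$. Hence, for all large $n$,
\[
 \I(\delta f^n)=0,\qquad
 \I(\delta gf^n)=\int_0^1r(t)^n\,dt\ \int_{[0,1]^{l-1}}c\,\rho^n\,dx' .
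\]
The first factor on the right is positive. The probability measures proportional to $\rho^n\,dx'$ converge weakly to the point mass at $\xi$, and $c(\xi)\ne0$. So the second factor is nonzero for large $n$. Replacing $f$ by a power completes the proof.\qed

\section{Proof of Theorem~\ref{thm:C}}

Let $K$ be a maximal compact subgroup of $G$. It is connected, restriction identifies $\cO(G)$ with $\cR(K)$, and $K'$ is Zariski dense in $G'$.

Let $O=Gx$ be a closed orbit. Matsushima's theorem \cite{Mat} says that a stabilizer in a reductive group is reductive when the orbit is affine. So $G_x$ is the Zariski closure of a compact subgroup $L$. After moving $x$ within $O$, we may assume that $L\subseteq K$. This gives a $K$-equivariant isomorphism of algebras
\[
 \cO(O)=\cO(G)^{G_x}=\cO(G)^L\cong\cR(K/L).
\]
Reynolds operators are given by averaging over $K$, and they commute with restriction to closed $G$-stable subvarieties. So for $h\in\cO(X)$, the value of $R(h)$ on $O$ is $\int_{K/L}h|_O$.

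\medskip\noindent\emph{Witnesses.}
Suppose that $G'$ acts nontrivially on $O$ and that $g|_O$ is nonconstant. Then $K'$ acts nontrivially on $K/L$. Proposition~\ref{prop:connected}, applied to $g|_O$, gives a datum $(E,H,v,y)$ in $\cO(O)$.

By complete reducibility, the surjection $\cO(X)\to\cO(O)$ has a $G$-equivariant linear section. Lift $v$ and $y$ by this section. The conditions \eqref{eq:datum} are linear in $v$ and $y$, so the lifts form a datum in $\cO(X)$. Let $f\in\cO(X)$ be its function.

Proposition~\ref{prop:key}(a) gives $R(f^n)=0$ on all of $X$, for all $n\ge1$. The restriction $f|_O$ is the function of the original datum, so $R(gf^n)$ is nonzero on $O$ for all large $n$. Thus $g$ is a witness.

\medskip\noindent\emph{Good multipliers.}
Suppose that $g$ is constant on every closed orbit on which $G'$ acts nontrivially. Let $R(f^n)=0$ for all $n\ge1$. Then $R(gf^n)$ vanishes on each of those orbits, for every $n\ge1$.

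All other closed orbits lie in the fixed locus $Y=X^{G'}$, on which the torus $T=G/G'$ acts. For $x\in Y$ and $h\in\cO(X)$, the function $h_x(t)=h(tx)$ is a Laurent polynomial on $T$, and $R(h)(x)=\CT(h_x)$. The restrictions $f|_Y$ and $g|_Y$ are finite sums of $T$-eigenfunctions. So the exponents of $f_x$ and $g_x$ lie in a finite set that does not depend on $x$, and only finitely many pairs of exponent sets occur. Theorem~(DvK) therefore gives a single $n_0$ such that $R(gf^n)$ vanishes on $Y$ for all $n\ge n_0$.

Every orbit closure contains a closed orbit. So an invariant function that vanishes on all closed orbits is zero. Hence $R(gf^n)=0$ for $n\ge n_0$, and $g$ is good.\qed

\section{Proof of Theorem~\ref{thm:D}}

We use the following fact. In a nontrivial finite-dimensional irreducible $\sltwo$-module, every vector of weight $0$ lies in the image of the raising operator. Consequently:
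\begin{equation}\label{eq:zero}
 \parbox{0.82\textwidth}{in a locally finite $\sltwo$-module, a vector of weight $0$ whose projection to the invariants is zero lies in the image of the raising operator.}
\end{equation}

\noindent\emph{Proof of (i).}
Regard $A=\C[a,b,c,d]$ as the algebra of polynomial functions of a matrix $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$. The group $SU(2)$ acts on $A$ by left and by right multiplication. The left action has the triple \eqref{eq:left}. The right action has the triple
\[
 \Delta=a\partial_b+c\partial_d,\qquad
 H'=a\partial_a-b\partial_b+c\partial_c-d\partial_d,\qquad
 b\partial_a+d\partial_c .
\]
For both actions the algebra of invariants is $\C[ad-bc]$. The two averaging operators are thus commuting projections with the same image, so they are equal. Call this operator $R$. It vanishes on the images of all six derivations.

Apply Proposition~\ref{prop:key} to the \emph{left} action, graded by $H_0$, with
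\[
 e=\kappa=2,\qquad v=ad,\qquad u=Ev=ab,\qquad y=cd .
\]
We have $S(c)=c+a^2d$ and $S(d)=(1+ab)d$. So $(1+u)S(y)$ is the polynomial $f$ of the theorem. The proposition, with $g=ab$ and $J=0$, gives
\[
 R(f^n)=0,\qquad R(ab\,f^n)=R\bigl((abcd)^n\bigr)\qquad(n\ge1).
\]
On $SU(2)$ we have $cd=-\overline{ab}$. So the value of $R((abcd)^n)$ at the identity matrix is $(-1)^n\int_{SU(2)}|ab|^{2n}\ne0$. Therefore $ab\,f^n\notin\im\Delta$.

Now use the \emph{right} action. The derivation $H'$ kills $ab$, $cd$ and $ad$, so it kills $f^n$. Since $R(f^n)=0$, statement \eqref{eq:zero} gives $f^n\in\im\Delta$.

Thus $\Delta$ is locally nilpotent and its image is not a Mathieu subspace. This refutes the LFED conjecture for derivations. It also refutes the LNED conjecture for derivations, with the ideal $A$ itself. Finally,
\[
 \mathrm{id}-\exp\Delta=-\Delta\circ\sum_{j\ge0}\frac{\Delta^j}{(j+1)!}
\]
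is a locally nilpotent $\mathcal E$-derivation. The last sum is an invertible operator, so this $\mathcal E$-derivation has the same image as $\Delta$. This refutes both conjectures for $\mathcal E$-derivations.

\medskip\noindent\emph{Proof of (ii).}
If $G$ is a torus, then $\fg\cdot\cO(X)=\ker R$ is a Mathieu subspace by Theorem~\ref{thm:C}.

Suppose that $G$ is not a torus. It is enough to find a counterexample for a quotient of $G$.

If $G$ is not solvable, its quotient $\bar G$ by the radical is a nontrivial semisimple group. Apply Theorem~\ref{thm:C} to $X=\bar G$ with the translation action.

If $G$ is solvable, then $G=U\rtimes T$, where $T$ is a torus and $U\ne1$ is unipotent. The vector group $U/[U,U]$ is a nonzero $T$-module. So it has a one-dimensional quotient, on which $T$ acts by a character $\chi$. Hence $G$ maps onto $\mathbb G_a\rtimes_\chi T$.

If $\chi$ is trivial, then $G$ maps onto $\mathbb G_a$, and part (i) is a counterexample.

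If $\chi$ is nontrivial, then dividing by $\ker\chi$ maps $G$ onto the group of affine transformations of the line. This is a Borel subgroup of $PGL_2(\C)$. Let it act on $X=PGL_2(\C)$ by translation. Its Lie algebra is spanned by $E$ and $H_0$, and \eqref{eq:zero} shows that $E\,\cO(X)+H_0\,\cO(X)$ is the kernel of the Reynolds operator of $PGL_2(\C)$. By Theorem~\ref{thm:C}, this kernel is not a Mathieu subspace.\qed

\begin{remark}
Both $\Delta$ and $f$ are defined over $\mathbb Q$, and membership in $\im\Delta$ is a linear condition. So part (i) holds over every field of characteristic zero. The comparison of the left and right actions in its proof can also be applied to Long's phase-balanced pair in \cite{L2}, in place of our pair $(f,ab)$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{DvK} J.~J. Duistermaat and W.~van der Kallen, \emph{Constant terms in powers of a Laurent polynomial}, Indag. Math. (N.S.) \textbf{9} (1998), 221--231.

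\bibitem{EWZ} A.~van den Essen, D.~Wright and W.~Zhao, \emph{Images of locally finite derivations of polynomial algebras in two variables}, arXiv:1004.0521.

\bibitem{JDT} H.~Jia, X.~Du and H.~Tian, \emph{Images of locally finite $\mathcal E$-derivations of bivariate polynomial algebras}, arXiv:2204.05800.

\bibitem{L1} C.~D. Long, \emph{Counterexamples to the $xz$-conjecture and the Mathieu conjecture for $SU(2)$}, arXiv:2607.19012.

\bibitem{L2} C.~D. Long, \emph{The Mathieu property for compact connected Lie groups}, arXiv:2609.16178.

\bibitem{L3} C.~D. Long, \emph{Small counterexamples to the Gaussian Moments Conjecture}, arXiv:2607.18186.

\bibitem{Ma} O.~Mathieu, \emph{Some conjectures about invariant theory and their applications}, in: Alg\`ebre non commutative, groupes quantiques et invariants (Reims, 1995), S\'emin. Congr. \textbf{2}, Soc. Math. France, 1997, 263--279.

\bibitem{Mat} Y.~Matsushima, \emph{Espaces homog\`enes de Stein des groupes de Lie complexes}, Nagoya Math. J. \textbf{16} (1960), 205--218.

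\bibitem{MV} A.~Mellit and M.~Vlasenko, \emph{Dwork's congruences for the constant terms of powers of a Laurent polynomial}, arXiv:1306.5811.

\bibitem{MT} M.~M\"uger and L.~Tuset, \emph{The Mathieu conjecture for $SU(2)$ reduced to an abelian conjecture}, arXiv:2210.06582.

\bibitem{vR} van Rijn, three-variable counterexample to the Generalized Vanishing Conjecture (2026), as reported in \emph{Generalized Vanishing Conjecture}, MathWorld, \url{https://mathworld.wolfram.com/GeneralizedVanishingConjecture.html}.

\bibitem{TDJ} H.~Tian, X.~Du and H.~Jia, \emph{Images of linear derivations and linear $\mathcal E$-derivations of $K[x_1,x_2,x_3]$}, arXiv:2105.00386.

\bibitem{W} M.~Wilson, \emph{A face-isolation proof of the two-variable Gaussian Moments Conjecture}, arXiv:2607.23887.

\bibitem{Z} W.~Zhao, \emph{Some open problems on locally finite or locally nilpotent derivations and $\mathcal E$-derivations}, arXiv:1701.05992.

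\end{thebibliography}

\end{document}
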